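\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tcolorbox}
\usepackage[authoryear,square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\clip}{clip}
\allowdisplaybreaks

\title{\bf Optimal Universally Strategyproof Mechanisms for\\ Heterogeneous Facility Location with Limited Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of choosing one of two facilities and locating it in $[0,1]$ so as to maximize the social welfare of agents with private positions and private approval preferences. The best known approximation ratio of a strategyproof mechanism is $2$. Deligkas, Filos-Ratsikas and Voudouris asked whether randomization can improve it, and conjectured that a variant of Random Dictatorship achieves $3/2$. We give a universally strategyproof mechanism with ratio $4/3$, and show that no universally strategyproof mechanism does better. We also prove the conjecture. Finally, we show that strategyproofness in expectation allows a ratio strictly below $4/3$, but not below $21/19$.
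\end{abstract}

\section{Introduction}
Truthful facility location is a central problem of approximate mechanism design without money \citep{PT}. In its heterogeneous variants, agents care about what is built as well as where. \citet{DFV} introduced a variant with \emph{limited resources}, in which only one of two facilities can be built. They proved that the best approximation ratio of a deterministic strategyproof mechanism is $2$. They obtained better randomized mechanisms when either the positions or the preferences are public, and left open whether randomization helps when both are private.

The difficulty comes from agents who approve both facilities. If each facility is to be located close to its own supporters, such an agent may hide one approval in order to favor the facility that would be closer to her. If the location ignores the preferences, the chosen facility may end up far from everyone who wants it. We show that a suitable lottery over rules of both kinds is optimal among universally strategyproof mechanisms.

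\subsection{Our setting}
Every agent has a position in $[0,1]$ and approves one or both facilities. Her utility is one minus her distance from the built facility if she approves it, and zero otherwise. We consider the three settings of \citet{DFV}.
\begin{itemize}
\item In the \emph{general} setting, agents can misreport positions and preferences.
\item In the \emph{known-preferences} setting, they can misreport only positions.
\item In the \emph{known-positions} setting, they can misreport only preferences.
\end{itemize}
An upper bound for the general setting holds in all three, and a lower bound for either restricted setting holds in the general one.

\begin{table}[t]
\centering
\begin{tabular}{l||c|c|c}
 & Previous & Universally strategyproof & In expectation\\ \hline
General & $(1,2]$ & $4/3$ & $[21/19,\ 4/3-\varepsilon_0]$\\ \hline
Known-preferences & $\le 4/3$ & $4/3$ & $\le 4/3-\varepsilon_0$\\ \hline
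Known-positions & $(1,3/2]$ & $[21/19,\ 4/3-\varepsilon_0]$ & $[21/19,\ 4/3-\varepsilon_0]$
\end{tabular}
\caption{Approximation ratios of randomized mechanisms. The first column quotes the arXiv version of \citet{DFV}. The constant $\varepsilon_0>0$ does not depend on the number of agents.}
\label{tab}
\end{table}

\subsection{Discussion of our results}
Table~\ref{tab} gives an overview. Our main result is the \emph{Blend mechanism}, which is universally strategyproof in the general setting and has approximation ratio $4/3$ (Theorem~\ref{thm:main}). This ratio was previously attained only with public preferences. It is best possible for universally strategyproof mechanisms, even when the preferences are public (Theorem~\ref{thm:lower}). The same method of analysis proves the conjecture of \citet{DFV} that Random Dictatorship with proportional tie-breaking has ratio $3/2$ (Theorem~\ref{thm:rd}).

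It is natural to expect $4/3$ to be optimal for all randomized mechanisms. This is false. We identify the instances on which Blend is tight, and use them to construct a mechanism that is strategyproof in expectation in the general setting and has ratio at most $4/3-\varepsilon_0$ (Theorem~\ref{thm:below}). The constant comes from a compactness argument and is not explicit. We also prove a lower bound of $21/19$ for this larger class (Theorem~\ref{thm:exp}), but we do not determine its optimal ratio.

\subsection{Related work}
The closest work is that of \citet{DFV}. For known preferences, their Mirror mechanism has ratio $4/3$ and is optimal among \emph{Random-Median} mechanisms, which pick a facility at random and locate it at the median of its supporters. For known positions, their version of Random Dictatorship has ratio $3/2$. Both of our lower bounds adapt their instances. \citet{Fang} study the problem with fractional preferences. \citet{KV} restrict the facility to a set of candidate locations; for two facilities, the best randomized ratio in their general setting is $2$.

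We use several known ideas. Order statistics are strategyproof location rules \citep{Moulin}, and random order statistics are studied by \citet{Rank}. Writing a distance on the line as an integral over cuts is standard, and related reductions to agents at the endpoints appear in \citep{DFV,Prop}. The median of two random agents and a default point is the basic step of sequential deliberation \citep{Fain}. Removing a small incentive to lie by mixing with a mechanism that strictly punishes lies follows \citet{NST}.

\section{Preliminaries}
There are $n$ agents. Agent $i$ has a position $x_i\in[0,1]$ and a preference $(t_{i1},t_{i2})\in\{(1,0),(0,1),(1,1)\}$. She is a \emph{supporter} of facility $j$ if $t_{ij}=1$. An outcome $(j,y)$ builds facility $j$ at $y\in[0,1]$ and gives her utility $t_{ij}(1-|x_i-y|)$. The social welfare $W(j,y)$ is the sum of the utilities, and $W^*$ is its maximum. The approximation ratio of a mechanism is the supremum, over all instances, of $W^*$ divided by its expected welfare.

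A deterministic mechanism is \emph{strategyproof} if no agent can increase her utility by misreporting. A randomized mechanism is \emph{universally strategyproof} if it is a lottery over deterministic strategyproof mechanisms. It is \emph{strategyproof in expectation} if no agent can increase her expected utility by misreporting.

Let $\alpha$ and $\beta$ be the fractions of agents who support facilities $1$ and $2$, so that $\alpha+\beta\ge1$, and let $\Delta=\alpha-\beta$. The \emph{median} of $h\geq1$ points is the $\lceil h/2\rceil$-th smallest, and the median of no points is $1/2$. We write $\clip(z)=\max\{-1,\min\{1,z\}\}$ and $z_+=\max\{z,0\}$.

A \emph{cut} is a point $s\in(0,1)$ that is not the position of an agent. Its \emph{profile} is the distribution of the agents over the six pairs (side of $s$, preference). Let $\lambda$ be the fraction of agents to the left of $s$. Let $a_L,a_R$ be the fractions of agents who support facility $1$ and lie to the left and right of $s$, and define $b_L,b_R$ likewise for facility $2$. The \emph{cut welfare} of $(j,y)$ is the fraction of agents who support $j$ and lie on the same side of $s$ as $y$.

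Since $1-|x-y|$ is the measure of the cuts that do not separate $x$ from $y$, the integral of the cut welfare over $s$ equals $W(j,y)/n$. At every cut, the median of the supporters of $j$ lies on a side containing at least half of them. Hence
\begin{equation}\label{eq:opt}
\frac{W^*}{n}=\max\left\{\int_0^1\max\{a_L,a_R\}\,ds,\ \int_0^1\max\{b_L,b_R\}\,ds\right\}.
\end{equation}
The next lemma follows by integration.

\begin{lemma}\label{lem:cut}
If the expected cut welfare of a mechanism is at least $\frac1\rho\max\{a_L,a_R,b_L,b_R\}$ at every cut of every instance, then its approximation ratio is at most $\rho$.
\end{lemma}

\section{General setting}
Define
\[
\pi=\clip\left(\Delta\cdot\Big(\frac{6}{\min\{\alpha,\beta\}}-4\Big)\right),
\]
with $\pi=1$ if $\beta=0$ and $\pi=-1$ if $\alpha=0$. This function is continuous, has the sign of $\Delta$, is non-decreasing in $\alpha$, and is non-increasing in $\beta$. Given $\tau$ drawn uniformly from $[-1,1]$, the \emph{favored facility} is $1$ if $\tau\le\pi$, and $2$ otherwise.

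\begin{tcolorbox}[title=Blend mechanism]
Run one of the following three rules.
\begin{enumerate}
\item \emph{Offer} (probability $2/3$). Draw an agent $i$ and a facility $j$ uniformly and independently. If $i$ supports $j$, build $j$ at $x_i$. Otherwise, build the other facility at the median of its supporters.
\item \emph{Coin} (probability $1/6$). Draw a facility uniformly and build it at the median of its supporters.
\item \emph{Quantile} (probability $1/6$). Draw $\kappa$ uniformly from $[7/16,9/16]$, independently of $\tau$. Build the favored facility at the $\lceil\kappa n\rceil$-th smallest of all $n$ positions.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:sp}
Blend is universally strategyproof in the general setting.
\end{lemma}
\begin{proof}
Fix all random draws. Under Coin, an agent who does not support the drawn facility has utility $0$ whatever she reports. Consider a supporter, and let the other reported supporters be at $z_1\le\dots\le z_h$, with $z_0=0$ and $z_{h+1}=1$. Any report of hers, including withdrawing her support, leads to a location in $[z_{g-1},z_g]$, where $g=\lceil(h+1)/2\rceil$. The truthful report leads to the point of this interval closest to her.

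Under Offer, agent $i$ has utility $1$ if she supports $j$. If she does not, claiming to support $j$ gives her utility $0$, and her other reports are covered by the argument for Coin. Every other agent either has no influence or is covered by that argument.

Under Quantile, the facility depends only on the preferences and the location only on the positions. The true position minimizes an agent's distance from the location, as above. By the monotonicity of $\pi$, if some report leads to a facility she supports, then so does her true preference. Thus the truth maximizes both factors of her utility.
\end{proof}

We now bound the expected cut welfare $V$ of Blend. Fix a profile, allowing arbitrary real fractions, and set
\[
X=a_L-a_R,\qquad Y=b_L-b_R,\qquad \zeta=|Y|,\qquad \delta=2\lambda-1,\qquad \ell=\clip(8\delta).
\]
Quantile chooses facility $1$ with probability $(1+\pi)/2$ and, independently, a location left of the cut with probability $(1+\ell)/2$. The three rules therefore have expected cut welfare
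\begin{align*}
V_{\rm Offer}&=\tfrac14\big[\alpha^2+X^2+\beta^2+Y^2+(1-\alpha)(\beta+|Y|)+(1-\beta)(\alpha+|X|)\big],\\
V_{\rm Coin}&=\tfrac14\big[\alpha+\beta+|X|+|Y|\big],\\
V_{\rm Quantile}&=\tfrac14\big[(1+\pi)(\alpha+\ell X)+(1-\pi)(\beta+\ell Y)\big].
\end{align*}
These formulas are symmetric in the facilities and in the sides. So assume that $a_L=\max\{a_L,a_R,b_L,b_R\}$, which gives $X\ge0$. Let $r=1-\alpha$ and $c=\alpha+\beta-1$ be the fractions of agents who support only facility $2$ and both facilities, respectively. Expanding, and using $a_L=(\alpha+X)/2$ and $\ell Y\ge-\zeta$, we get $24(V-\frac34a_L)\ge\Theta$, where
\begin{equation}\label{eq:theta}
\Theta=3\alpha-6\Delta+4\Delta^2+\pi\Delta+4X^2-4X(1+\beta)+(1+\pi)\ell X+4\zeta^2+(4r+\pi)\zeta .
\end{equation}
We will use four facts.
\begin{itemize}
\item[(F1)] $4r+\pi\ge0$. This is clear if $\Delta\ge0$ or $\alpha\le3/4$. Otherwise, $|\pi|\le4|\Delta|\le4r$.
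\item[(F2)] $\delta\ge X-r$ and $\delta\ge X-c-\zeta$. These follow from $\lambda\ge a_L$ and $1-\lambda\le a_R+b_R$.
\item[(F3)] $\zeta\ge X+\alpha+\beta-2$. This follows from $a_L-b_L\le1-\beta$.
\item[(F4)] $\beta\le2a_L\le2\alpha$. Hence $\alpha+\Delta\ge0$ and $\alpha\ge1/3$.
\end{itemize}
Let $\Theta_+$ be the expression \eqref{eq:theta} with $\ell$ replaced by $1$. With $v=\alpha-X=2a_R$ and $R=4\Delta+\pi$, it equals
\begin{equation}\label{eq:plus}
\Theta_+=R(\alpha+\Delta)-6\Delta-v(4\alpha-3+R)+4v^2+4\zeta^2+(4r+\pi)\zeta .
\end{equation}
If $\Delta\le0$, then $6\Delta/\alpha\le R\le4\Delta$, and (F4) gives
\begin{equation}\label{eq:neg}
R(\alpha+\Delta)-6\Delta\ge6\Delta^2/\alpha .
\end{equation}
The next three lemmas show that $\Theta\ge0$, and record when equality is possible.

\begin{lemma}\label{lem:one}
If $\ell=1$, then $\Theta\ge0$, with equality only if $\alpha=\beta$, $a_R=0$ and $b_L=b_R$.
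\end{lemma}
\begin{proof}
Here $\Theta=\Theta_+$. By (F3), $4\alpha-3\le3\alpha-2\le\zeta+v+\Delta$. With (F1), this gives
\begin{equation}\label{eq:plus2}
\Theta_+\ge R(\alpha+\Delta)-6\Delta-v(R+\Delta)+3v^2-v\zeta+4\zeta^2 .
\end{equation}

If $\Delta\le0$, then \eqref{eq:neg} yields $\Theta_+\ge6\Delta^2+3v^2-v\zeta+4\zeta^2$. This is positive unless $\Delta=v=\zeta=0$.

If $\Delta>0$ and $\pi<1$, then $R=6\Delta/\beta$. Moreover $\beta\ge1/3$, since otherwise $\Delta>1/3$ and $\pi=1$. From \eqref{eq:plus2},
\[
\Theta_+\ge\frac{12}{\beta}\Delta^2-\Big(\frac6\beta+1\Big)v\Delta+\frac{47}{16}v^2>0,
\]
because $(6+\beta)^2<141\beta$ on $[1/3,1]$.

If $\pi=1$, let $g=\alpha+\Delta\in[(1+3\Delta)/2,\,1+\Delta]$. Minimizing \eqref{eq:plus} over $v$ gives
\[
\Theta_+\ge(4\Delta+1)g-6\Delta-(g-\tfrac12)^2 .
\]
This is concave in $g$. Its values at the two endpoints are $\frac12-\frac52\Delta+\frac{15}4\Delta^2$ and $\frac34-2\Delta+3\Delta^2$, both of which are always positive.
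\end{proof}

In the remaining cases $\ell<1$, so $\delta<1/8$ and $\ell\ge8\delta$.

\begin{lemma}\label{lem:two}
If $\ell<1$ and $\Delta<0$, then $\Theta>0$.
\end{lemma}
\begin{proof}
Let $\eta=-\Delta>0$, and note that $-1\le\pi<0$.

Suppose first that $\alpha>3/4$. By (F2), $X<r+1/8<3/8$. Using (F1) and $6\eta\ge4X\eta$ in \eqref{eq:theta},
\[
\Theta\ge3\alpha-4X(1+\alpha)+4X^2+(1+\pi)\ell X\ge\tfrac94-7X+4X^2+(1+\pi)\ell X .
\]
If $\ell\ge0$, this is at least $3/16$. If $\ell<0$, then $X<r<1/4$, and it is at least $1/4$.

Now suppose that $\alpha\le3/4$, so that $r\in[1/4,2/3]$ by (F4). Let
\[
E=8\eta^2+v(3-4\alpha+4\eta)+4v^2+4\zeta^2+4r\zeta ,
\]
all of whose terms are non-negative. Since $4r+\pi\ge(1+\pi)4r$, \eqref{eq:plus} and \eqref{eq:neg} give $\Theta_+\ge(1+\pi)E-8\pi\eta^2>(1+\pi)E$. As $\Theta=\Theta_+-(1+\pi)X(1-\ell)$, it suffices to show that $E\ge X(1-8\delta)$.

Averaging the two bounds in (F2) gives $\delta\ge X-(\beta+\zeta)/2$. Substituting $v=\alpha-X$ and $\beta=\alpha+\eta$,
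\[
E-X(1-8\delta)\ge3\alpha+4\alpha\eta+8\eta^2+4\zeta^2+4r\zeta+12X^2-4X(1+2\alpha+2\eta+\zeta).
\]
The last two terms sum to at least $-(1+2\alpha+2\eta+\zeta)^2/3$. Therefore
\begin{align*}
3\big(E-X(1-8\delta)\big)&\ge(3-4r)r+(16\eta^2-4r\eta)+\big(10\zeta^2-(16\alpha-10)\zeta\big)+(2\eta-\zeta)^2\\
&\ge3r-\tfrac{17}4r^2-\tfrac1{10}\ \ge\ \tfrac19-\tfrac1{10}>0 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:three}
If $\ell<1$ and $\Delta\ge0$, then $\Theta\ge0$, with equality only if $a_L=\lambda=1/2$ and $a_R=b_L=b_R=1/4$.
\end{lemma}
\begin{proof}
Suppose first that $\beta\ge2/3$. Then $0\le\pi\le5\Delta$ and $r\le1/3-\Delta$. By (F2),
\[
(1+\pi)\ell X\ge8(1+\pi)X(X-r)\ge8X(X-r)-2\pi r^2 .
\]
Also, $2\pi r^2\le10\Delta(1/3-\Delta)^2\le5/54$. Minimizing \eqref{eq:theta} over $X$, and then using $r\le 1/3-\Delta$,
\[
\Theta\ge3-3r-6\Delta+4\Delta^2-\frac{(2+r-\Delta)^2}3-\frac5{54}\ge\frac5{27}+\frac\Delta9+\frac83\Delta^2-\frac5{54}>0 .
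\]

From now on $\beta<2/3$, so $\pi\ge\min\{1,5\Delta\}$. Set
\begin{gather*}
\sigma=1-\pi,\qquad\theta=1-4\Delta,\qquad r_0=\frac{1-\Delta}3,\qquad\xi=X-r_0,\\
k=r-c=3(r-r_0)=2-2\Delta-3\beta,\qquad m=8(1+\pi)X,\qquad\omega=1+\frac{4+8\pi}3X .
\end{gather*}
By (F2), $\ell\ge8\big(X-r+(k-\zeta)_+\big)$. Substituting this in \eqref{eq:theta} gives $\Theta\ge\Theta_0+H(\zeta)$, where
\begin{align*}
\Theta_0&=\tfrac29\theta^2-\sigma\Delta+\tfrac43\xi\big(\theta-2\sigma(1-\Delta)\big)+(12+8\pi)\xi^2,\\
H(\zeta)&=-\omega k+m(k-\zeta)_++4\zeta^2+(4r+\pi)\zeta .
\end{align*}

If $\sigma>0$, then $\Delta<1/5$ and $\sigma\le1-5\Delta\le\theta$. So in all cases $|\theta-2\sigma(1-\Delta)|\le|\theta|$. We claim that
\[
\sigma\Delta\le\tfrac5{36}\theta^2+\tfrac13(-k)_+ .
\]
We may assume that $\sigma>0$. If $\beta\le3/5$, then $\sigma\le1-6\Delta$, and $8\Delta(1-6\Delta)=\theta^2-(1-8\Delta)^2$ proves the claim. If $\beta>3/5$, we use
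\[
\sigma\Delta\le\Delta(1-5\Delta)=\tfrac5{36}\theta^2+\tfrac1{36}(10\Delta-1)(5-26\Delta).
\]
The last term is non-positive for $\Delta\le1/10$. For $\Delta>1/10$ it is at most $(10\Delta-1)/15\le-k/3$. This proves the claim, and so
\begin{equation}\label{eq:zero}
\Theta_0\ge\tfrac1{12}\theta^2-\tfrac43|\theta\xi|+12\xi^2-\tfrac13(-k)_+ .
\end{equation}
The quadratic form in $|\theta|,|\xi|$ is positive definite. We distinguish three cases.

\emph{Case 1: $k\le0$.} Here $H(\zeta)\ge|k|+4\zeta^2$, so $\Theta\ge0$ by \eqref{eq:zero}. Equality requires $\theta=\xi=k=\zeta=0$, that is, $\alpha=3/4$, $\beta=1/2$, $X=1/4$ and $Y=0$. For these values $\Theta=\ell/2$, so equality also requires $\lambda=1/2$. This is the profile in the statement.

\emph{Case 2: $k>0$ and $m\ge\omega$.} The function $H$ increases on $[k,\infty)$, so it suffices to bound it for $\zeta\le k$. There $r\ge r_0+\zeta/3$, and
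\[
H(\zeta)\ge4\zeta^2+(4r+\pi-\omega)\zeta\ge\frac{16}3\zeta^2-\frac\zeta3\Big(\sigma\,\frac{1+8\Delta}3+(4+8\pi)\xi\Big)\ge-\frac{(|\theta|+12|\xi|)^2}{192}.
\]
With \eqref{eq:zero}, we get $\Theta\ge\frac5{64}\theta^2-\frac{35}{24}|\theta\xi|+\frac{45}4\xi^2$, which is positive unless $\theta=\xi=0$. If $\theta=\xi=0$, then $\pi=1$, $m=4$ and $\omega=2$. In that event $H(\zeta)=2(k-\zeta)+4\zeta^2+\frac43k\zeta>0$ on $[0,k]$, so again $\Theta>0$.

\emph{Case 3: $k>0$ and $m<\omega$.} Then $X<3/(20+16\pi)$, which implies $(7+\pi)X\le\frac{21}{20}-\frac38\pi$. We return to \eqref{eq:theta} and use $\ell\ge-1$, $2\alpha=1+c+\Delta$ and $2\beta\le1+c$:
\[
\Theta\ge\tfrac32-\tfrac92\Delta+4\Delta^2+\pi\Delta-(7+\pi)X+c\big(\tfrac32-2X\big)\ge\tfrac9{20}-\tfrac92\Delta+4\Delta^2+\pi\big(\Delta+\tfrac38\big).
\]
If $\pi=1$, this equals $\frac{33}{40}-\frac72\Delta+4\Delta^2>0$. Otherwise $\pi\ge5\Delta$, and it is at least $\frac9{20}-\frac{21}8\Delta+9\Delta^2>0$.
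\end{proof}

\begin{theorem}\label{thm:main}
In the general setting, Blend is universally strategyproof and has approximation ratio at most $4/3$.
\end{theorem}
\begin{proof}
Strategyproofness is Lemma~\ref{lem:sp}. Lemmas~\ref{lem:one}--\ref{lem:three} show that $V\ge\frac34\max\{a_L,a_R,b_L,b_R\}$ for every profile, and Lemma~\ref{lem:cut} gives the ratio.
\end{proof}

We next turn to the conjecture of \citet{DFV}, which concerns the following mechanism.

\begin{tcolorbox}[title=Random Dictatorship with proportional tie-breaking]
\begin{enumerate}
\item Draw an agent uniformly, and use her position as the location.
\item If she supports one facility, build it. If she supports both, build facility $1$ with probability $p=\alpha/(\alpha+\beta)$ and facility $2$ with probability $q=1-p$.
\end{enumerate}
\end{tcolorbox}

As they observed, it is strategyproof. The drawn agent gets utility $1$, and any other agent can only shift the tie-breaking away from a facility that is the only one she supports.

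\begin{theorem}\label{thm:rd}
Random Dictatorship with proportional tie-breaking has approximation ratio exactly $3/2$.
\end{theorem}
\begin{proof}
For the lower bound, place three supporters of facility $1$ at $0$ and one at $1$, and one supporter of facility $2$ at each endpoint, with nobody supporting both. The optimal welfare is $3$ and the expected welfare is $2$.

For the upper bound we use Lemma~\ref{lem:cut}. Assume that $a_L$ is the maximum, and rescale all masses so that $a_L=1$. On the left, let $B\le1$ be the mass supporting facility $2$, of which $e$ supports only facility $2$. On the right, let $f,g,h$ be the masses supporting only $1$, only $2$, and both. The expected cut welfare is $(S_L+S_R)/(1+e+f+g+h)$, where
\[
S_L=1-q(B-e)+\big(e+q(B-e)\big)B,\qquad S_R=(f+ph)(f+h)+(g+qh)(g+h).
\]
We must show that it is at least $2/3$.

The quantity $3S_L-2(1+e)$ is affine in $e\in[0,B]$. It equals $1-3qB(1-B)$ at $e=0$, and $1+3B^2-2B\ge2/3$ at $e=B$. Next, put $f'=f+h/2-1/3$ and $g'=g+h/2-1/3$. Since $S_R\ge(f+h/2)^2+(g+h/2)^2+h^2/2$,
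\[
3S_R-2(f+g+h)\ge Q-\tfrac23,\qquad\text{where }Q=3f'^2+3g'^2+\tfrac32h^2 .
\]
It therefore suffices to prove that $Q\ge3qB(1-B)-1/3$. This is trivial if $q\le4/9$. So let $q=4/9+\gamma$ with $\gamma>0$, and let $B=1/2+\nu$. Then $3qB(1-B)-1/3\le\frac34\gamma-\frac43\nu^2$.

The definition of $q$ says that $q(1+f+h)=p(B+g+h)$, or equivalently
\[
D:=\tfrac43q-p\big(B+\tfrac13\big)=pg'-qf'+\tfrac12(p-q)h .
\]
By Cauchy--Schwarz, $D^2\le Q\big(\frac{p^2+q^2}3+\frac{(p-q)^2}6\big)\le Q/2$. Also, $D+\frac59\nu=\frac7{54}+\gamma(\frac53+B)$. Applying Cauchy--Schwarz again, with $\frac12+\frac{25}{108}<1$, and then AM--GM,
\[
Q+\tfrac43\nu^2\ge2D^2+\tfrac43\nu^2\ge\big(D+\tfrac59\nu\big)^2\ge\big(\tfrac7{54}+\tfrac53\gamma\big)^2\ge\tfrac{70}{81}\gamma\ge\tfrac34\gamma .\qedhere
\]
\end{proof}

\section{Known-preferences setting}
We show that Blend is optimal, by extending the bound of \citet{DFV} for Random-Median mechanisms to all universally strategyproof mechanisms.

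\begin{theorem}\label{thm:lower}
In the known-preferences setting, every universally strategyproof mechanism has approximation ratio at least $4/3$.
\end{theorem}
\begin{proof}
Take two agents who support only facility $1$ and two who support only facility $2$. Restrict the positions to $[\varepsilon,1-\varepsilon]$, for a small $\varepsilon>0$. An agent then has positive utility exactly when her facility is built. If moving one agent changed the facility chosen by a deterministic mechanism, she could gain by lying in one of the two instances. So a deterministic strategyproof mechanism chooses the same facility in all these instances.

Consequently, a universally strategyproof mechanism chooses facility $1$ with a fixed probability $p$, and by symmetry we may assume that $p\le1/2$. Place both supporters of facility $1$ at $1/2$, and the supporters of facility $2$ at $\varepsilon$ and $1-\varepsilon$. The optimal welfare is $2$, while the expected welfare is at most $2p+(1-p)(1+2\varepsilon)\le3/2+\varepsilon$. Let $\varepsilon\to0$.
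\end{proof}

\section{Known-positions setting}
We first give a lower bound for all randomized mechanisms.

\begin{theorem}\label{thm:exp}
In the known-positions setting, every mechanism that is strategyproof in expectation has approximation ratio at least $21/19$.
\end{theorem}
\begin{proof}
Place an agent supporting only facility $2$ at $0$, and an agent supporting only facility $1$ at $1$. Place two agents at $1/6$ and two at $5/6$, all four supporting both facilities. Let $u_L(y)=1-|y-1/6|$ and $u_R(y)=1-|y-5/6|$. Since $u_L+u_R\le4/3$, by symmetry we may assume that $\mathbb E[u_L(y)]\le2/3$.

Change the preferences of the two agents at $1/6$ to $(0,1)$, one at a time. By strategyproofness, neither change increases $\mathbb E[u_L(y)]$. In the new instance, $W(1,y)=y+2u_R(y)$ and $W(2,y)=1-y+2u_L(y)+2u_R(y)$. Checking the breakpoints $0,1/6,5/6,1$ shows that both are at most $5/2+u_L(y)$. So the expected welfare is at most $19/6$, whereas $W(2,1/6)=21/6$.
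\end{proof}

The following mechanism is the second ingredient of our improvement over $4/3$. To \emph{choose from} a non-empty set of facilities means to take its only element, or the favored facility if it contains both.

\begin{tcolorbox}[title=Pair mechanism]
\begin{enumerate}
\item Draw agents $i,i',i''$ uniformly and independently. Declare the pair $i,i'$ \emph{active} with probability $1-|x_i-x_{i'}|$.
\item If the pair is active and supports a common facility, choose from the commonly supported facilities and build at the median of $x_i,x_{i'},x_{i''}$.
\item Otherwise, choose from the facilities that $i''$ supports and build at $x_{i''}$.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:pair}
Pair is universally strategyproof in the known-positions setting. Moreover, for fixed reported preferences, moving one reported position by $d$ changes the expected utility of any agent by at most $6d/n$.
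\end{lemma}
\begin{proof}
Fix all random draws, and consider an agent who supports both facilities. She cares only about the location. She can change it only if she belongs to an active pair, and only from the median to $x_{i''}$, which is no closer to her.

Next consider an agent who supports only facility $1$; the other case is symmetric. Suppose that she belongs to an active pair. If her partner is herself or supports facility $1$, the truth gives facility $1$ at the better of the two possible locations. If her partner supports only facility $2$, any false preference leads to facility $2$. If she does not belong to an active pair, she cannot affect the location, and a false preference can only change the facility from $1$ to $2$.

For the second claim, the moved agent is drawn with probability at most $3/n$. Given that she is, we can couple the two runs so that the activity of the pair differs with probability at most $d$. When it does not differ, the facility is the same and the location moves by at most $d$.
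\end{proof}

\section{Extensions to strategyproofness in expectation}
Let $M_\varepsilon$ be the mechanism that runs Pair with probability $\varepsilon$ and Blend otherwise. It is universally strategyproof in the known-positions setting. With private positions, we have the following.

\begin{lemma}\label{lem:mix}
For $\varepsilon\le1/19$, $M_\varepsilon$ is strategyproof in expectation in the general setting.
\end{lemma}
\begin{proof}
Suppose that an agent reports any preference, together with a position at distance $d$ from her true one. By Lemma~\ref{lem:pair}, she gains at most $6d/n$ under Pair.

Let $j$ be a facility that she truly supports, chosen among those she claims to support if possible. With probability $1/(3n)$, Blend runs Offer and draws her and $j$. Her utility then drops from $1$ to $1-d$ or to $0$. By Lemma~\ref{lem:sp}, she gains under no other draw. So she loses at least $d/(3n)$ under Blend, and $(1-\varepsilon)/3\ge6\varepsilon$ completes the proof.
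\end{proof}

\begin{theorem}\label{thm:below}
There are constants $\varepsilon\in(0,1/19]$ and $\varepsilon_0>0$ such that $M_\varepsilon$ has approximation ratio at most $4/3-\varepsilon_0$.
\end{theorem}
\begin{proof}
View an instance as a probability measure $\mu$ on pairs (position, preference). The space of all such Borel probability measures is compact in the weak topology. For each $\mu$, let $O(\mu)\ge1/4$ be the right-hand side of \eqref{eq:opt}, and let $W_B(\mu)=\int_0^1V\,ds$. Let $W_P(\mu)$ be the expected utility of a random agent under Pair, where she and $i,i',i''$ are drawn independently from $\mu$. On finite instances, these are the per-agent welfares of the optimum, Blend and Pair.

All three functions are continuous. For $O$ and $W_B$, this holds because weak convergence implies convergence of the profiles at almost every cut. For $W_P$, it holds because $W_P$ is the integral against $\mu^4$ of a bounded continuous function that is affine in $\pi$. So
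\[
F=W_B/O-3/4\qquad\text{and}\qquad G=W_P/O-3/4
\]
are continuous, and $F\ge0$ by Lemmas~\ref{lem:one}--\ref{lem:three}. We claim that $G>0$ wherever $F=0$.

Let $F(\mu)=0$, and assume that facility $1$ attains the maximum in \eqref{eq:opt}. Then at almost every cut
\[
V=\tfrac34\max\{a_L,a_R\}=\tfrac34\max\{a_L,a_R,b_L,b_R\}.
\]
Up to reflection, the profile is thus one of the equality cases in Lemmas~\ref{lem:one} and~\ref{lem:three}. Since $\alpha$ and $\beta$ do not depend on the cut, the same case applies at almost every cut.

In the case of Lemma~\ref{lem:one}, we have $\alpha=\beta$ and $\pi=0$. The supporters of facility $1$ share one position, and those of facility $2$ are split evenly between $0$ and $1$. Whenever Pair builds facility $1$, it does so at this shared position, with welfare $\alpha=O(\mu)$. Facility $2$ has welfare $\alpha/2$ at every location. Step~3 chooses each facility with probability $1/2$. The probability that step~2 builds facility $1$ exceeds the probability that it builds facility $2$ by $\alpha^2-\alpha^2/2$, since pairs in which both agents support both facilities contribute equally to the two. So facility $1$ is built with probability $1/2+\alpha^2/4$, and $G=\alpha^2/8>0$.

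In the case of Lemma~\ref{lem:three}, $\lambda=1/2$ at almost every cut, so all agents are at $0$ or $1$. Up to reflection, there are four groups of mass $1/4$: preferences $(1,0)$ and $(1,1)$ at $0$, and preferences $(1,0)$ and $(0,1)$ at $1$. Here $\pi=1$. The outcome $(1,0)$ has welfare $1/2=O(\mu)$, and the other three outcomes at the endpoints have welfare $1/4$. Step~2 is executed at $0$ with probability $1/4$, and at $1$ with probability $1/8$. So the outcome is $(1,0)$ with probability $\frac14+\frac58\cdot\frac12=\frac9{16}$, and $G=1/32>0$. This proves the claim.

On the compact set $\{G\le0\}$, the function $F$ is therefore bounded below by a positive constant, while $G\ge-3/4$. Hence, for all sufficiently small $\varepsilon>0$, the function $(1-\varepsilon)F+\varepsilon G$ is positive everywhere. By compactness it has a positive minimum, and the theorem follows.
\end{proof}

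\section{Conclusion and open problems}
With private positions and preferences, the optimal ratio of universally strategyproof mechanisms is $4/3$, and strategyproofness in expectation is strictly more powerful. The main open problem is to find the optimal ratio under the latter notion, which lies in $[21/19,\,4/3)$. An explicit upper bound well below $4/3$ would already be interesting.

The earlier mechanisms of \citet{DFV} also resist coalitions, whereas our guarantees concern single agents. We do not know whether $4/3$ is achievable by a universally group-strategyproof mechanism in the general setting. The optimal deterministic ratio for known positions also remains open, as does the optimal randomized ratio for choosing $k$ out of $m$ facilities.

\end{document}
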